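\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\DeclareMathOperator{\Th}{Th}
\def\Enn{{\mathbb{N}}}
\def\Zee{{\mathbb{Z}}}
\def\Que{{\mathbb{Q}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Decision Algorithm for Avoidability, and the Universality of Fibonacci-Automatic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a repetition can be avoided by an infinite word over a finite alphabet. It applies to every repetition given by a set of equalities between letters whose positions are specified in Presburger arithmetic. This class contains ordinary patterns, patterns with reversal, fractional powers, and patterns with linear conditions on the lengths of their variables. We show that one family of Fibonacci-automatic words avoids every such repetition that can be avoided at all: the sequences of Parikh vectors of the prefixes of the Fibonacci word, reduced modulo $q$. For patterns, with or without reversal, we also control the alphabet: whatever is avoidable over $k$ letters is avoided by a Fibonacci-automatic word over $k+1$ letters. Hence the avoidability index can be computed to within one.
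\end{abstract}

\section{Avoidability}
\label{intro}

Some repetitions can be avoided by an infinite word over a finite alphabet, and others cannot. Thue \cite{Thue} showed that squares are of the first kind, and van der Waerden \cite{vdW} showed that equal letters in arithmetic progression are of the second. The classical setting for such questions is that of {\it patterns}. A pattern is a nonempty word over an alphabet of variables, and its {\it instances} are obtained by substituting a nonempty word for each variable. A word {\it avoids} the pattern if none of its factors is an instance, and the pattern is {\it avoidable} if some infinite word over a finite alphabet avoids it. The basic result is due to Bean, Ehrenfeucht, and McNulty \cite{BEM} and to Zimin \cite{Zimin}:

\begin{theorem}
There is an algorithm that decides whether a given pattern is avoidable.
\label{bemz}
\end{theorem}

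Many repetitions of interest fall outside this theorem, because they involve arithmetic on lengths and positions. Examples are fractional powers \cite{Dejean}, half-flips \cite{Ochem26}, and patterns with reversal, such as $xxx^R$. Du, Mousavi, Schaeffer, and Shallit \cite{DMSS} attacked the last of these mechanically. They chose a word computed by a finite automaton from the Fibonacci representation of the index, wrote the repetition as a first-order predicate with addition, and ran a decision procedure. This method has since been used very widely; see \cite{Shallit}. However, it has to be supplied with a good word, and nothing guarantees that a good automatic word exists.

We show that it does exist, and we say what it is. The repetitions we treat are the following.

\begin{definition}
A {\it Presburger pattern} is a pair $P = (\varphi, \psi)$ of formulas in the language of $\Th(\Enn,+)$. A word $z$ of length $n$ is an {\it instance} of $P$ if there is a tuple $t$ of natural numbers such that
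$$ \varphi(n,t) \ \wedge \ \forall i, j < n \ \bigl( \psi(n,t,i,j) \implies z[i] = z[j] \bigr). $$
Avoidance and avoidability are defined as before.
\end{definition}

Let ${\bf f} = 01001010\cdots$ be the Fibonacci word. For $q \geq 1$, let ${\bf f}_q$ be the word over $(\Zee/q\Zee)^2$ whose $n$'th letter records the numbers of $0$'s and of $1$'s in ${\bf f}[0..n-1]$, modulo $q$. Each ${\bf f}_q$ is Fibonacci-automatic. Our main result is

\begin{theorem}
A Presburger pattern is avoidable if and only if it is avoided by ${\bf f}_q$ for some $q$. There is an algorithm that decides whether this is the case, and if so, finds such a $q$.
\label{main}
\end{theorem}

The algorithm rests on an arithmetic criterion (Theorem~\ref{criterion}). Roughly, a repetition is unavoidable exactly when its conditions can be solved in polynomials, in such a way that any two equal factors are separated by a shift all of whose terms have higher degree than their length.

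Theorem~\ref{main} ignores the size of the alphabet. The least size over which a pattern can be avoided is its {\it avoidability index}. Currie \cite{Currie} asked for an algorithm computing the index, and he and Cassaigne \cite{Cassaigne} raised the question of whether it is always attained by a morphic word. We obtain both conclusions at the cost of one letter.

\begin{theorem}
If an infinite word over $k$ letters avoids a finite set of patterns, possibly with reversal, then so does some aperiodic Fibonacci-automatic word over $k+1$ letters.
\label{extra}
\end{theorem}

It follows that the index can be computed with error at most one (Corollary~\ref{approx}).

The closest earlier work is as follows. For ordinary patterns, morphic words that avoid all avoidable patterns in a given number of variables are known \cite{Zimin,Sapir,BMT}. Their alphabets depend on the number of variables, and not on the index. For patterns with reversal, Currie and Lafrance \cite{CL} found the index in the case of two variables, and Ochem \cite{Ochem21} showed that it is unbounded in general. Currie, Mol, and Rampersad \cite{CMR} characterized unavoidability when at most two variables occur in one direction only. We know of no earlier decision procedure for avoidability that allows conditions on lengths. Periodic colorings of Sturmian words, which are close relatives of ${\bf f}_q$, have been used to obtain small critical exponents \cite{RSV,DP}. Our criterion is in the spirit of Rado's columns condition \cite{Rado}. Its proof uses van der Waerden's theorem, but not Theorem~\ref{bemz}.

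Here is the plan. Section~\ref{patterns} gives examples and defines the solutions in polynomials. Section~\ref{fibmod} studies equal factors in ${\bf f}_q$. In Section~\ref{decide} we prove the criterion and Theorem~\ref{main}, and give some applications. In Section~\ref{small} we turn to small alphabets and prove Theorem~\ref{extra}.

\section{Presburger patterns}
\label{patterns}

All infinite words in this paper are over finite alphabets and are indexed from $0$.

The pattern $xxx^R$ is the Presburger pattern given by
$$ \varphi: \ (t \geq 1) \wedge (n = 3t), \qquad \psi: \ (i<t) \wedge (j = i+t \ \vee \ j = 3t-1-i). $$
Any pattern with reversal can be written in the same way, with the lengths of its variables as parameters. We may then add to $\varphi$ any linear equations, inequalities, and congruences among these lengths. For example, $xyx$ with $|y| \leq 10|x|$ describes a fractional power. By taking starting positions as further parameters, we can ask for several factors at unrelated places. By putting congruences in $\psi$, we can compare subsequences along arithmetic progressions with fixed differences.

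We use Presburger's theorem \cite{Presburger} in the following form. Every formula is effectively equivalent to one in {\it normal form}: a Boolean combination of inequalities $g > 0$, where $g$ is affine with integer coefficients, and of conditions on the residues of the variables modulo a fixed integer $M \geq 1$. In particular, the truth of a sentence is decidable.

Most of our work is with repetitions that consist of finitely many equalities between factors.

\begin{definition}
A {\it system} is a Presburger formula $\Phi$, together with finitely many triples $(a_\nu, b_\nu, \ell_\nu)$ of its free variables, such that $\Phi$ implies $\ell_\nu \geq 1$ for all $\nu$. We call $\ell_\nu$ a {\it length} and $d_\nu = b_\nu - a_\nu$ a {\it shift}. The system {\it occurs} in an infinite word $\bf w$ if there are a solution of $\Phi$ in $\Enn$ and a position $s$ such that
$$ {\bf w}[s+a_\nu+i] = {\bf w}[s+b_\nu+i] \quad \text{for all $\nu$ and all $i$ with $0 \leq i < \ell_\nu$}. $$
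It is {\it unavoidable} if it occurs in every infinite word.
\end{definition}

\begin{definition}
A {\it graded solution} of a system assigns a polynomial in $\Zee[T]$ to each free variable, in such a way that
\begin{itemize}
\item[(a)] for all sufficiently large integers $T$, the values form a solution of $\Phi$ in $\Enn$;
\item[(b)] for every $\nu$, the polynomial $d_\nu$ is divisible by $T^{1 + \deg \ell_\nu}$.
\end{itemize}
\end{definition}

For example, equal letters in arithmetic progression have the graded solution with positions $0, T, 2T, \ldots$ and all lengths $1$. The Zimin pattern $xyxzxyx$ has the graded solution $|x| = 1$, $|y| = T-1$, $|z| = T^2-T-1$. A square has none, since its shift equals its length.

The link between words and graded solutions is the following finite version of (b).

\begin{definition}
Let $K \geq 1$. A finite list of pairs of integers $(d_\nu, \ell_\nu)$ is {\it $K$-separated} if every $d_\nu$ is divisible by $K!$, and if for all integers $c_\nu$ with $\sum |c_\nu| \leq K$ we have
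$$ \sum c_\nu d_\nu = 0 \qquad \text{or} \qquad \Bigl| \sum c_\nu d_\nu \Bigr| \geq K \min \{ \ell_\nu \ : \ c_\nu \neq 0 \} .$$
A solution of a system is $K$-separated if its list of shifts and lengths is.
\end{definition}

\section{The Fibonacci word modulo $q$}
\label{fibmod}

Let $\alpha = (1+\sqrt 5)/2$. It is well known that the number of $0$'s in ${\bf f}[0..n-1]$ is $\lfloor (n+1)/\alpha \rfloor = \lfloor (n+1)\alpha \rfloor - (n+1)$. Therefore
\begin{equation}
{\bf f}_q[n] = {\bf f}_q[n'] \iff n \equiv n' \ \text{ and } \ \lfloor (n+1)\alpha \rfloor \equiv \lfloor (n'+1)\alpha \rfloor \pmod q .
\label{letters}
\end{equation}
If $q$ divides $q'$, then ${\bf f}_q$ is the image of ${\bf f}_{q'}$ under a letter-to-letter map. So ${\bf f}_{q'}$ avoids every Presburger pattern that ${\bf f}_q$ avoids.

We need two facts from \cite[\S\S 2, 9]{DMSS}. First, a relation that is first-order definable from addition and from relations accepted by automata in Fibonacci representation is itself accepted by such an automaton, which can be computed. Second, an automaton accepts the pairs consisting of $n$ and the number of $0$'s in ${\bf f}[0..n-1]$. It follows that ${\bf f}_q$ is Fibonacci-automatic. It also follows that we can decide whether a given Fibonacci-automatic word avoids a given Presburger pattern.

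An {\it $M$-match} in $\bf w$, of shift $d \in \Zee$ and length $\ell \geq 1$, is a position $s$ such that ${\bf w}[s+i] = {\bf w}[s+d+i]$ for all multiples $i$ of $M$ with $0 \leq i < \ell$. Thus a $1$-match is a pair of equal factors. The next lemma is the key property of ${\bf f}_q$.

\begin{lemma}
Let $K, M \geq 1$, and let $q \geq 6MK$ be a multiple of $K!$. Then the shifts and lengths of any finite list of $M$-matches in ${\bf f}_q$ are $K$-separated.
\label{separated}
\end{lemma}

\begin{proof}
Write $\| \xi \|$ for the distance from $\xi$ to the nearest integer. If $n \neq 0$ and $e$ is the integer nearest to $n\alpha$, then
\begin{equation}
1 \leq |e^2 - en - n^2| = |e - n\alpha| \cdot |e - n\alpha + n\sqrt5| \leq 3|n| \, \| n\alpha \| .
\label{bad}
\end{equation}

Consider one $M$-match $s$, of shift $d$ and length $\ell$. By \eqref{letters}, $q$ divides $d$. Put $N = \lceil \ell/M \rceil$ and $x_i = s+1+Mi$ for $0 \leq i < N$. The integer $\lfloor (x_i+d)\alpha \rfloor - \lfloor x_i \alpha \rfloor$ is either $\lfloor d\alpha \rfloor$ or $\lfloor d\alpha \rfloor + 1$, and it is divisible by $q$. So it has the same value $e$ for all $i$. Put $\theta = d\alpha - e$. The fractional parts satisfy
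$$ \{ x_i \alpha \} + \theta = \{ (x_i+d)\alpha \} \in [0,1), $$
so the points $x_i \alpha$ miss an open arc of length $|\theta|$ in $\mathbb{R}/\Zee$.

By Dirichlet's theorem there are coprime integers $p, Q$ with $1 \leq Q \leq N$ and $|QM\alpha - p| < 1/N$. By \eqref{bad} we have $Q > N/(3M)$. For $0 \leq i < Q$, the point $x_i\alpha$ is within $1/Q$ of $x_0 \alpha + ip/Q$, and these $Q$ points are equally spaced on the circle. Hence
$$ |\theta| \leq 3/Q \leq 9M/N \leq 9M^2/\ell .$$
Since $q$ divides both $d$ and $e$, we get $\| (d/q) \alpha \| \leq 9M^2/(q\ell)$.

Now take a list of matches. Suppose that $\sum |c_\nu| \leq K$ and $D = \sum c_\nu d_\nu \neq 0$, and let $\ell$ be the least $\ell_\nu$ with $c_\nu \neq 0$. Then $\| (D/q)\alpha \| \leq 9M^2K/(q\ell)$. Applying \eqref{bad} to $D/q$ gives $|D| \geq q^2 \ell/(27M^2K) \geq K\ell$.
\end{proof}

Next we show that, inside ${\bf f}_q$, every Presburger pattern behaves like a system.

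\begin{lemma}
From a Presburger pattern $P$ one can compute a system $\Phi_P$ with the following properties.
\begin{itemize}
\item[(a)] An infinite word in which $\Phi_P$ occurs does not avoid $P$.
\item[(b)] If no ${\bf f}_q$ avoids $P$, then $\Phi_P$ has a $K$-separated solution for every $K$.
\end{itemize}
\label{reduce}
\end{lemma}

\begin{proof}
Let $P = (\varphi,\psi)$. Using the normal form, write $\psi \wedge (0 \leq i < n) \wedge (0 \leq j < n)$ as a finite disjunction of formulas $\psi_\nu$, each of which prescribes the residues of all variables modulo $M$ and imposes a conjunction of linear inequalities. For fixed $(n,t)$, let $E_\nu$ be the set of pairs $(i,j)$ satisfying $\psi_\nu$. If it is not empty, it is the intersection of a bounded convex set with a coset of $M\Zee^2$.

The system $\Phi_P$ has the variables $n$ and $t$, and one triple $(a_\nu,b_\nu,\ell_\nu)$ for each $\nu$. It says that $\varphi(n,t)$ holds and that, for each $\nu$,
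$$ \ell_\nu \geq 1 \quad \text{and} \quad E_\nu \subseteq \{ (a_\nu + i, \ b_\nu + i) \ : \ 0 \leq i < \ell_\nu \} . $$
Property (a) is immediate.

For (b), we first claim that any two points of $E_\nu$ are joined by a path in $E_\nu$ whose steps are bounded independently of $(n,t)$. Consider the linear parts, in $(i,j)$, of the inequalities of $\psi_\nu$. Requiring each of them to be $\geq 0$ or $\leq 0$, in all possible ways, we obtain finitely many rational cones that cover the plane. By Gordan's lemma, the points of $M\Zee^2$ in each cone form a finitely generated monoid. Write the difference of the two given points as a sum of generators of a cone containing it, and add these generators one at a time. Each linear part changes monotonically along the way, so the path stays in $E_\nu$. This proves the claim.

Given $K$, choose $q$ as in Lemma~\ref{separated}, and larger than the change in $j-i$ caused by any step. Let ${\bf f}_q[s..s+n-1]$ be an instance of $P$, with parameters $t$. By \eqref{letters}, $q$ divides $j-i$ throughout $E_\nu$. So the claim shows that $j-i$ is constant on $E_\nu$. By convexity, a nonempty $E_\nu$ therefore has the form
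$$ \{ (a_\nu + Mi, \ b_\nu + Mi) \ : \ 0 \leq i < N_\nu \}, $$
and we put $\ell_\nu = M(N_\nu-1)+1$. If $E_\nu$ is empty, we take the triple $(0,0,1)$. This gives a solution of $\Phi_P$ in which each $s + a_\nu$ is an $M$-match of shift $d_\nu$ and length $\ell_\nu$. By Lemma~\ref{separated}, it is $K$-separated.
\end{proof}

\section{Deciding avoidability}
\label{decide}

\subsection{Graded solutions force occurrences}

An infinite word is {\it uniformly recurrent} if each of its factors occurs infinitely often, with bounded gaps. For every infinite word $\bf w$ there is a uniformly recurrent word whose factors are all factors of $\bf w$ \cite{Furstenberg}. By van der Waerden's theorem, an infinite subset of $\Enn$ with bounded gaps contains arbitrarily long arithmetic progressions. By thinning them out, we can make the difference a multiple of any given positive integer.

\begin{lemma}
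A system with a graded solution is unavoidable.
\label{force}
\end{lemma}

\begin{proof}
It suffices to find an occurrence in a uniformly recurrent word $\bf w$. Put $\Phi$ in normal form, with modulus $M$, and let $r$ bound the degrees in the graded solution. Given positive integers $\omega_0 = 1, \omega_1, \ldots, \omega_r$ and a polynomial $g = \sum g_i T^i$, write $\hat g = \sum g_i \omega_i$.

Let $K$ be a large multiple of $M$, and suppose that $K \omega_{i-1}$ divides $\omega_i$ for $1 \leq i \leq r$. For each of the finitely many polynomials $g$ arising from a variable or an inequality of $\Phi$, the sign of $\hat g$ is that of the leading coefficient, and its residue modulo $M$ is that of the constant term. The same is true of $g(T)$ when $T$ is a large multiple of $M$. So $g \mapsto \hat g$ turns the graded solution into a solution of $\Phi$ in $\Enn$.

Let $B \geq 1$ bound the absolute values of the coefficients of all $a_\nu$, $b_\nu$, and $a_\nu + \ell_\nu$. Put $\rho_i = B(\omega_0 + \cdots + \omega_i)$. We choose the $\omega_i$ inductively, together with factors $Z_i$ of $\bf w$ of length $2\rho_i$, indexed from $-\rho_i$ to $\rho_i - 1$. Let $Z_0$ be any factor of length $2B$. The word $Z_{i-1}$ occurs with bounded gaps, so it has $2B+1$ occurrences in arithmetic progression, with a difference $\omega_i$ divisible by $K\omega_{i-1}$. Let $Z_i$ be the factor that they span. Then
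$$ Z_i[c\,\omega_i + y] = Z_{i-1}[y] \qquad (|c| \leq B, \ -\rho_{i-1} \leq y < \rho_{i-1}), $$
and by iterating we get
\begin{equation}
Z_r \Bigl[ \, \sum_{i > j} c_i \omega_i + y \Bigr] = Z_j[y] \qquad (|c_i| \leq B, \ -\rho_j \leq y < \rho_j).
\label{nested}
\end{equation}

Fix $\nu$, and let $j = \deg \ell_\nu$. The polynomials $a_\nu$ and $b_\nu$ have the same terms of degree at most $j$. Let $g$ be the sum of these terms. Both $\hat g$ and $\hat g + \hat\ell_\nu$ lie in $[-\rho_j, \rho_j]$. By \eqref{nested}, the factors of $Z_r$ of length $\hat\ell_\nu$ beginning at $\hat a_\nu$ and at $\hat b_\nu$ are both equal to $Z_j[\hat g..\hat g + \hat\ell_\nu - 1]$. So the system occurs in $\bf w$, with $s$ the position of the index $0$ in an occurrence of $Z_r$.
\end{proof}

\subsection{From separated solutions to graded solutions}

For the converse, we sort the numbers in a sequence of solutions according to their orders of growth. Each order of growth becomes a power of $T$.

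\begin{lemma}
If a system with $N$ free variables has a $K$-separated solution for every $K$, then it has a graded solution of degree at most $N$.
\label{grade}
\end{lemma}

\begin{proof}
Put $\Phi$ in normal form, with modulus $M$, and choose a $K$-separated solution for each $K$. Each variable is now an integer sequence indexed by $K$. After passing to a subsequence, the variables are $My_1 + r_1, \ldots, My_N + r_N$, where the $y_i$ are integer sequences and the $r_i$ are constants.

Let $G$ be the additive group generated by $1, y_1, \ldots, y_N$, and let $V$ be its span over $\Que$. These are countable, so by a diagonal argument we may assume that every element of $V$ is eventually positive, eventually negative, or eventually zero. We identify sequences that are eventually equal. Let $\Gamma \subseteq G$ be the finite set consisting of the variables and the values of the affine forms in the inequalities of $\Phi$.

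\medskip
{\it Levels.} If $g, h \in V$ and $h \neq 0$, then $g/h$ has a limit in $[-\infty,\infty]$, because $g - ch$ has an eventual sign for every rational $c$. Hence the subspaces
$$ V(h) = \{ g \in V \ : \ g/h \text{ is bounded} \} \qquad (h \neq 0) $$
form a chain. Write it as $V_0 \subset V_1 \subset \cdots \subset V_r = V$, where $r \leq N$, and put $V_{-1} = 0$. We say that $h$ has {\it level} $i$ if $V(h) = V_i$. In that case $g \mapsto \lim g/|h|$ is a $\Que$-linear map from $V_i$ to $\mathbb{R}$. Its kernel is $V_{i-1}$, and it preserves the signs of the elements of level $i$. Each sequence in $V$ has a common denominator, so $V_0 = V(1)$ consists of the rational constants.

Let $W_i$ be the span of those shifts $d_\nu$ for which $\ell_\nu$ has level at least $i$. We claim that
\begin{equation}
W_i \cap V_i = 0 .
\label{disjoint}
\end{equation}
Indeed, let $D$ be a nonzero integer combination of these shifts, and let $\ell$ be the eventually smallest of their lengths. Separation gives $|D| \geq K\ell$ for all large $K$. So the level of $D$ exceeds that of $\ell$, and $D \notin V_i$.

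\medskip
{\it Coefficients.} For $0 \leq i \leq r$ we construct a linear map $\lambda_i : V \rightarrow \Que$, with $\lambda_i(G) \subseteq \Zee$, such that
\begin{itemize}
\item[(i)] $\lambda_i$ vanishes on $V_{i-1}$ and on $W_i$;
\item[(ii)] $\lambda_i(g)$ has the sign of $g$, for each $g \in \Gamma$ of level $i$.
\end{itemize}
We also arrange that $\lambda_0(1) = 1$.

For $i \geq 1$, start with the real-valued map on $V_i/V_{i-1}$ described above. Replace its values on a basis by nearby rationals, so that (ii) still holds. By \eqref{disjoint}, the resulting map on $V_i$ extends to a linear map on $V$ that vanishes on $W_i$. Multiplying by a positive integer makes it integral on $G$.

For $i = 0$, let $H$ be the subgroup of those $g \in G$ such that every positive integer divides all but finitely many terms of $g$. By separation, $H$ contains all the shifts. The group $G/H$ is finitely generated and torsion-free, hence free. The class of $1$ is not divisible in $G/H$ by any integer $c \geq 2$, since no term of $1 - cg$ is divisible by $c$. So this class is part of a basis, and some homomorphism $G/H \rightarrow \Zee$ sends it to $1$. Let $\lambda_0$ be the linear extension of this homomorphism to $V$. It satisfies (i), and it satisfies (ii) because it fixes the constants.

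\medskip
{\it The solution.} Define $\pi : G \rightarrow \Zee[T]$ by $\pi(g) = \sum_i \lambda_i(g) T^i$. This map is additive, and $\pi(1) = 1$. If $g \in \Gamma$ has level $i$, then by (i) and (ii) the polynomial $\pi(g)$ has degree $i$, and its leading coefficient has the sign of $g$.

Apply $\pi$ to the variables. For large integers $T$, the values are nonnegative and every inequality of $\Phi$ keeps its eventual truth value. So does every condition on residues, because $\pi(My_i + r_i) = M\pi(y_i) + r_i$. Thus the values solve $\Phi$. Finally, suppose that $\pi(\ell_\nu)$ has degree $j$. Then $\ell_\nu$ has level $j$, so $d_\nu \in W_i$ for all $i \leq j$. By (i), $T^{j+1}$ divides $\pi(d_\nu)$.
\end{proof}

\subsection{The decision procedure}

Combining the lemmas gives our criterion.

\begin{theorem}
For a system $\Phi$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is unavoidable;
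\item[(b)] $\Phi$ occurs in ${\bf f}_q$ for every $q$;
\item[(c)] $\Phi$ has a $K$-separated solution for every $K$;
\item[(d)] $\Phi$ has a graded solution.
\end{itemize}
It is decidable whether these conditions hold.
\label{criterion}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Lemma~\ref{separated} with $M=1$ shows that (b) implies (c), Lemma~\ref{grade} that (c) implies (d), and Lemma~\ref{force} that (d) implies (a).

To decide (d), put $\Phi$ in normal form with modulus $M$. By Lemma~\ref{grade}, we need only consider polynomials whose degree is at most the number of free variables. Replacing $T$ by $MT$, we may also require every coefficient other than the constant terms to be divisible by $M$. Now regard the coefficients as integer unknowns. An inequality $g > 0$ holds for large $T$ if and only if the corresponding polynomial has a positive leading coefficient. A condition on residues holds if and only if it holds for the constant terms. The condition that $T^{1+\deg \ell_\nu}$ divides $d_\nu$ is a Boolean combination of linear equations in the coefficients. So (d) is expressed by a single sentence of Presburger arithmetic.
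\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $P$, compute the system $\Phi_P$ of Lemma~\ref{reduce}, and decide whether it satisfies the conditions of Theorem~\ref{criterion}. If it does, then $P$ is unavoidable by Lemma~\ref{reduce}(a). If it does not, then some ${\bf f}_q$ avoids $P$ by Lemma~\ref{reduce}(b). We find $q$ by testing ${\bf f}_1, {\bf f}_2, \ldots$ with the decision procedure of \cite{DMSS}.
\end{proof}

\begin{remark}
The words ${\bf f}_q$ are no longer universal if a pattern may also require letters to be different. The Thue-Morse word has no factor that is a cube or contains three distinct letters, but every ${\bf f}_q$ has such a factor.
\end{remark}

\subsection{Applications}

We begin with a characterization of all unavoidable patterns with reversal. A variable $x$ is {\it two-way} if both $x$ and $x^R$ occur in the pattern.

\begin{corollary}
Let $p$ be a pattern with reversal, and let $x_1 x_2 \cdots x_m$ be the pattern obtained by dropping the reversal signs. Then $p$ is unavoidable if and only if each variable $x$ can be given a polynomial $\ell(x) \in \Zee[T]$, with positive leading coefficient, so that
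\begin{itemize}
\item[(a)] $\ell(x) = 1$ for every two-way variable $x$;
\item[(b)] $T^{1+\deg \ell(x_i)}$ divides $\ell(x_i) + \cdots + \ell(x_{j-1})$ whenever $i < j$ and $x_i = x_j$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the system describing those instances of $x_1 \cdots x_m$ in which the two-way variables are single letters. Conditions (a) and (b) describe its graded solutions, and each of its occurrences gives an instance of $p$. Conversely, by \eqref{letters}, if $q \geq 3$ then no word of length $2$ occurs in ${\bf f}_q$ together with its reverse. So if $p$ is unavoidable, the system occurs in ${\bf f}_q$ for all $q \geq 3$, and hence for all $q$. Now apply Theorem~\ref{criterion}.
\end{proof}

The criterion is often easy to apply by hand.

\begin{example}
Fix integers $a \geq 1$ and $c \geq 0$, and consider $xyxzx$ subject to $|z| = a|y| + c$. The shifts $d_1 = |xy|$ and $d_2 = |xz|$ satisfy $ad_1 - d_2 = (a-1)|x| - c$. In a graded solution, this polynomial has degree at most $\deg |x|$ and is divisible by $T^{1+\deg |x|}$, so it vanishes. Conversely, if $(a-1)\ell = c$ for a positive integer $\ell$, then $|x| = \ell$, $|y| = T-\ell$, $|z| = aT - \ell$ is a graded solution. So the repetition is unavoidable exactly when such an $\ell$ exists. For instance, the conditions $|z| = |y|$ and $|z| = 2|y|+1$ give unavoidable repetitions, while $|z| = 2|y|$ and $|z| = 3|y|+1$ give avoidable ones.
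\end{example}

\begin{example}
Fix an integer $C \geq 1$, and consider pairs of factors $uv$ and $vu$ with $1/C \leq |u|/|v| \leq C$. The case $C = 1$ is that of half-flips \cite{Ochem26}. In a graded solution, $|u|$ and $|v|$ would have the same degree $j$. The shifts of $u$ and $v$ differ by $|u|+|v|$, which also has degree $j$, so they cannot both be divisible by $T^{j+1}$. Hence for every $C$ some ${\bf f}_q$ contains no such pair.
\end{example}

\section{Avoiding patterns over small alphabets}
\label{small}

\subsection{Long repetitions over two letters}

Entringer, Jackson, and Schatz \cite{EJS} showed that a binary word can avoid all long squares. The same is true for every avoidable system.

\begin{theorem}
Let $\Phi$ be a system that is not unavoidable. There are an integer $L$ and a binary Fibonacci-automatic word in which $\Phi$ has no occurrence with all $\ell_\nu \geq L$.
\end{theorem}

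\begin{proof}
Choose $K$ so that $\Phi$ has no $K$-separated solution. By Lemma~\ref{separated}, choose $q$ so that every list of $1$-matches in ${\bf f}_q$ is $2K$-separated. Put $B = q^2+1$, and encode the letters of ${\bf f}_q$ by the distinct blocks $0^e 1^{B-e}$, where $1 \leq e < B$. The resulting word is Fibonacci-automatic, since its $n$'th letter is determined by $n \bmod B$ and ${\bf f}_q[\lfloor n/B \rfloor]$.

The factor $10$ occurs exactly at the boundaries between blocks. So a pair of equal factors of length $\ell \geq 4B$ has a shift $d$ divisible by $B$, and it yields a $1$-match in ${\bf f}_q$ of shift $d/B$ and length at least $\ell/B - 2 \geq \ell/(2B)$. An occurrence of $\Phi$ with all $\ell_\nu \geq 4B$ would therefore give a $K$-separated solution.
\end{proof}

\subsection{One extra letter}

We now prove Theorem~\ref{extra}. We replace the given word by a periodic word with the same short factors. We then use the extra letter to write each letter of ${\bf f}_q$ several times into one period. An instance of a short pattern cannot cut through all the copies. This use of redundant copies goes back to the constructions of \cite{Sapir,BMT}.

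\begin{proof}[Proof of Theorem~\ref{extra}]
Let $m \geq 2$ bound the lengths of the patterns, and let $\bf w$ be a word over $k$ letters that avoids them. We may assume that $\bf w$ is uniformly recurrent. Up to renaming, there are finitely many ordinary patterns of length at most $m$. By Theorem~\ref{main}, and by taking a common multiple, we can choose $q$ so that ${\bf f}_q$ avoids all the avoidable ones. Let $S$ be the alphabet of ${\bf f}_q$.

\medskip
{\it The construction.} Let $c$ be a letter occurring in $\bf w$, and let $c'$ be a new letter. To {\it unmark} a word is to replace each $c'$ by $c$. Put $J = m+2$. For $0 \leq j < J$ and $\sigma \in S$, choose pairwise distinct integers $e(j,\sigma) \geq 2$, and let $E = 4 + \max e(j,\sigma)$. The {\it tag} of $(j,\sigma)$ is the following word of length $E$:
$$ c' \, c \, (c')^{e} \, c^{E-e-2}, \qquad \text{where } e = e(j,\sigma). $$

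Let $u$ be a prefix of $\bf w$ containing at least $JE$ occurrences of $c$. By recurrence, $\bf w$ has a prefix $vu$ with $|v| \geq |u|$. Divide the first $JE$ occurrences of $c$ in $v$ into $J$ consecutive groups of $E$, numbered from $0$. The {\it slot} of index $j$ is the interval from the first to the last member of group $j$. All slots lie in the prefix $u$ of $v$. Therefore the conjugate $v_j$ of $v$ that begins with slot $j$ is a factor of $vu$, and hence of $\bf w$.

For $\sigma \in S$, let $g(\sigma)$ be the word obtained from $v$ by overwriting the $E$ letters of group $j$ with the tag of $(j,\sigma)$, for every $j$. We say that these slots have {\it label} $\sigma$. Let
$$ {\bf y} = g({\bf f}_q) .$$
This is a word over $k+1$ letters, and unmarking it gives $v^\omega$. It is Fibonacci-automatic, since ${\bf y}[n]$ is determined by $n \bmod |v|$ and ${\bf f}_q[\lfloor n/|v| \rfloor]$. It is aperiodic, since $g$ is uniform and injective and ${\bf f}_q$ is squarefree. It also has the following property.

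\begin{itemize}
\item[$(*)$] Suppose that one occurrence of a word $z$ in $\bf y$ contains a whole slot. Then every occurrence of $z$ contains, at the same place, a slot with the same index and label. Moreover, $z^R$ does not occur in $\bf y$.
\end{itemize}

To see this, delete from $\bf y$ all letters other than $c$ and $c'$. What remains is a concatenation of tags and letters $c$, and each tag ends in $cc$. So every maximal run of $c'$ of length at least $2$ is the run $(c')^e$ of a tag. Its length determines the index and the label, and its position determines the position of the slot. Furthermore, each such run is followed by $cc$, whereas the reverse of a tag contains $c'c'cc'$. This proves $(*)$.

\medskip
{\it From an instance in $\bf y$ to an instance in ${\bf f}_q$.} Suppose that $\bf y$ has a factor $h(p)$ that is an instance of one of our patterns $p$. Fix an occurrence of it. It is divided into at most $m$ blocks, one for each symbol of $p$. Call a slot {\it broken} if it meets the occurrence but does not lie within a single block. Each broken slot has an endpoint of a block in its interior, so there are at most $m+1$ broken slots. Hence there is an index $j$ such that no slot of index $j$ is broken. We call the slots of this index {\it $j$-slots}.

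If the occurrence contains no $j$-slot, then it meets none. Unmarking it then gives a factor of $v_j$ that is an instance of $p$, contrary to the choice of $\bf w$.

So some blocks contain $j$-slots. Call the corresponding symbols of $p$ {\it long}. By $(*)$, all blocks of a long symbol contain $j$-slots at the same places and with the same labels, and the reverse of a long symbol does not occur in $p$. After renaming, the long symbols are therefore ordinary variables. Write
$$ p = p_0 \, x_1 \, p_1 \, x_2 \cdots x_n \, p_n ,$$
where the $x_i$ are long and the possibly empty words $p_i$ contain no long symbol. Send each long variable to the sequence of labels of the $j$-slots in its block. The labels of successive $j$-slots of $\bf y$ spell ${\bf f}_q$, so this gives an instance of $p' = x_1 x_2 \cdots x_n$ in ${\bf f}_q$. By the choice of $q$, the pattern $p'$ is unavoidable.

\medskip
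{\it Returning to $\bf w$.} Since $v_j$ occurs in $\bf w$ with bounded gaps, some suffix of $\bf w$ can be written as
$$ v_j \, z_0 \, v_j \, z_1 \, v_j \, z_2 \cdots ,$$
where the $z_i$ come from a finite set of nonempty words. Regard $z_0, z_1, z_2, \ldots$ as the letters of an infinite word. This word has a factor $h'(p')$ that is an instance of $p'$.

We define a new substitution $H$. If $x$ is not long, let $H(x)$ be the unmarking of $h(x)$. If $x$ is long, let $\beta(x)$ be the unmarked part of its block before the first $j$-slot, and let $\gamma(x)$ be the unmarked part from the beginning of the last $j$-slot onwards. If $h'(x)$ consists of the letters $z_s, \ldots, z_t$, put
$$ H(x) = \beta(x) \, z_s \, v_j \, z_{s+1} \, v_j \cdots v_j \, z_t \, \gamma(x) .$$

For $1 \leq i < n$, the word $\gamma(x_i) H(p_i) \beta(x_{i+1})$ is the unmarked part of $\bf y$ from the beginning of one $j$-slot up to the beginning of the next. So it equals $v_j$. In the same way, $H(p_0) \beta(x_1)$ is a suffix of $v_j$, and $\gamma(x_n) H(p_n)$ is a prefix of $v_j$. Thus, if $h'(p')$ consists of the consecutive letters $z_a, \ldots, z_b$, then $H(p)$ is a factor of $v_j z_a v_j \cdots v_j z_b v_j$. This is an instance of $p$ in $\bf w$, a contradiction.
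\end{proof}

As a consequence, a mechanical search always comes within one letter of the best possible result.

\begin{corollary}
There is an algorithm that, given a pattern $p$ with or without reversal, either reports correctly that $p$ is unavoidable, or outputs an integer $k$ such that the avoidability index of $p$ is $k$ or $k+1$. In the second case it also outputs an automaton for a Fibonacci-automatic word over $k+1$ letters that avoids $p$.
\label{approx}
\end{corollary}

\begin{proof}
First decide avoidability by Theorem~\ref{main}. If $p$ is avoidable, enumerate all triples consisting of an integer $k \geq 2$, an integer $n$, and a Fibonacci-automatic word over $k+1$ letters. Stop when every word of length $n$ over $k-1$ letters contains an instance of $p$ and the automatic word avoids $p$. The first condition is a finite check, and the second is decidable by \cite{DMSS}. When both hold, the index is $k$ or $k+1$.

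The search stops. Indeed, if $k$ is the index of $p$, then $k \geq 2$, a suitable $n$ exists by K\"onig's lemma, and a suitable word exists by Theorem~\ref{extra}.
\end{proof}

\subsection{Open problems}

The proof of Theorem~\ref{extra} changes the lengths of the long variables, so it does not respect arithmetic conditions on them.

\begin{openproblem}
Is every Presburger pattern that is avoidable over $k$ letters avoided by a Fibonacci-automatic word over $k+1$ letters?
\end{openproblem}

Our patterns are properties of factors, and do not depend on where a factor begins. If $\varphi$ could also mention the starting position, the theory would include Rado's theorem on partition regular equations \cite{Rado}.

\begin{openproblem}
Does avoidability remain decidable in this larger setting?
\end{openproblem}

\end{document}
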